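\documentclass{appolb}
\usepackage{amsmath}
\newcommand{\Pomeron}{{I\!\!P}}
\newcommand{\aem}{\alpha_{\rm em}}
\begin{document}
\title{A lower bound on resolved-photon diffractive dijet production on nuclei
at the Electron-Ion Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a lower bound on the resolved-photon contribution to diffractive dijet
photoproduction on nuclei in the leading logarithmic approximation of QCD. In
channels with a diffractive gluon, color exchange with the photon remnant,
however strong, cannot reduce the cross section below $9/16$ of its
color-singlet part. Assuming color transparency for colorless $q\bar q$ pairs
smaller than 0.15 fm, we find that the mean survival factor of quarks with
$0.1<x_\gamma<0.6$ exceeds 0.13 for gold at $\bar p_T=5$ GeV. This is more than
three times the value $R_{\rm res}=0.04$ used in predictions for the EIC. In
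the eikonal approximation, we also derive a replacement for $R_{\rm res}$ that
keeps the cross section scale independent at next-to-leading order.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Diffractive parton distribution functions (PDFs) are universal in deep inelastic
scattering~\cite{Collins}. When they are applied to dijet photoproduction at
HERA, however, next-to-leading order (NLO) perturbative QCD exceeds the data by
up to a factor of two~\cite{H1,ZEUS}. The usual explanation is that the remnant
of the resolved photon rescatters and fills the rapidity gap. Nuclear targets
should enhance this effect. The process has now been measured in lead-lead
ultraperipheral collisions~\cite{ATLAS} and will be studied at the Electron-Ion
Collider (EIC).

NLO predictions for the EIC were made by Guzey and Klasen~\cite{GK23,GK20}. For
gold, they compared a global suppression factor $R_{\rm glob}=0.5$ with a factor
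$R_{\rm res}=0.04$ applied to the resolved photon only, which comes from a
two-state eikonal model~\cite{GK16}. The resolved contributions then differ by
a factor of 12.5, and the region $x_\gamma^{\rm obs}<0.5$ was proposed for
telling the scenarios apart. Other recent work treats nuclear diffractive
PDFs~\cite{GS}, diffractive jets at small $x$~\cite{Iancu}, Regge factorization
in photoproduction~\cite{FSS}, and parton showers for inclusive
dijets~\cite{FJK}. To our knowledge, no lower bound on the survival factor of
the resolved photon on a nucleus has been given.

A constant $R_{\rm res}$ misses two effects. First, the point-like part of the
resolved photon consists of small $q\bar q$ pairs, which are weakly
absorbed~\cite{FS,KK04}. For the proton target, Kaidalov, Khoze, Martin and
Ryskin~\cite{KKMR} accounted for this by inserting an eikonal factor
$\exp(-a/\mu^2)$ in the source term of the photon evolution equation, see
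also~\cite{GK16b}. Theirs is the closest earlier work, and we use their idea.
Second, the pair can exchange color with the remnant of the diffractive
exchange. Such non-factorizing terms are of leading twist~\cite{CFS,BS,KPP}.
They can interfere destructively with the eikonal term, so an eikonal estimate
is not by itself a lower bound.

In Sec.~\ref{sec:bound}, we bound this interference without modeling it. In
Sec.~\ref{sec:eic}, we evaluate the bound analytically for gold at the EIC.
Section~\ref{sec:nlo} gives the NLO matching in the eikonal approximation.

\section{Color exchange in diffractive dijet photoproduction}
\label{sec:bound}

If factorization held, partons $a$ of the photon and $b$ of the nucleus would
contribute to the $e+A\to e'+2\,{\rm jets}+X'+A$ cross section the amount
\begin{align}
d\sigma^{\rm fact}_{ab}[f]={}&\int dy\,dx_\gamma\,dx_\Pomeron\,dz_\Pomeron\,
f_{\gamma/e}(y)\,f_{a/\gamma}(x_\gamma,\mu^2)\nonumber\\
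&\times f^{D(3)}_{b/A}(z_\Pomeron,\mu^2,x_\Pomeron)\,
d\hat\sigma(ab\to{\rm jets})\,.
\label{eq:fact}
\end{align}
Here $f_{\gamma/e}$ is the photon flux, $f_{a/\gamma}$ are the photon PDFs,
$f^{D(3)}_{b/A}$ are the $t$-integrated nuclear diffractive PDFs, and
$\mu=\bar p_T$ is the mean transverse momentum of the jets. We denote the
contribution that includes rescattering by $d\sigma_{ab}$.

\subsection{Framework and statement of the bound}

We work at leading power and in the leading logarithmic (LL) approximation,
i.e., with tree-level hard scattering and strongly ordered collinear ladders.
The photon splits into an active quark (or antiquark) with momentum fraction
$x$ and a spectator at transverse distance $r$ with the probability
\begin{equation}
dn=\frac{3\aem e_q^2}{2\pi}\,p(x)\,dx\,\frac{dk^2}{k^2}\,,\qquad
p(x)=x^2+(1-x)^2\,,
\label{eq:dn}
\end{equation}
where $k=2e^{-\gamma_E}/r$. As usual at high energy, $r$ is frozen inside the
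nucleus. Different values of $r$ do not interfere once the transverse momentum
of the remnant is integrated over. We keep the pairs with $k_0<k<\mu$. Larger
pairs and hadron-like states give non-negative contributions, which we drop.

We call the pair, together with the gluons it radiates, the photon side. Let
$\Phi$ be the amplitude for the photon side to cross the nucleus while the
latter supplies a parton $b$ at scale $k$ and remains intact behind a gap. It is
a vector in the space of the colors of the two active partons and of the states
of all spectators. We normalize it so that
$\|\Phi\|^2=f^{D(3)}_{b/A}(z_\Pomeron,k^2,x_\Pomeron)$ when the pair does not
rescatter. The nucleus sees the compact system formed at scales above $k$ only
through its total color, which the splittings and the hard scattering conserve.
Hence, $\Phi$ includes rescattering both before and after the hard collision.

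We split the amplitude as
\begin{equation}
\Phi=\Phi_1+\Phi_\perp\,,\qquad \Phi_1=\Pi\,\Phi\,,
\end{equation}
where $\Pi$ projects on states in which the photon side is a color singlet.
The term $\Phi_\perp$ describes color exchange, and {\it we leave it completely
arbitrary}. Our one dynamical assumption is color transparency of the singlet
term,
\begin{equation}
\|\Phi_1\|^2\ \ge\ e^{-Q_A^2r^2}\,
f^{D(3)}_{b/A}(z_\Pomeron,k^2,x_\Pomeron)\qquad{\rm for}\ k\ge k_0\,.
\label{eq:CT}
\end{equation}
We choose $k_0\ge Q_A$, so that the nucleus does not resolve later splittings.

Eikonal models of gap survival assume more than Eq.~(\ref{eq:CT}). They set
$\Phi_\perp=0$ and multiply the diffractive PDF at each impact parameter by
$e^{-\sigma(r)T}$, where $\sigma(r)$ is the dipole-nucleon cross section and $T$
is the target thickness. If $\sigma(r)\le Cr^2$, this gives Eq.~(\ref{eq:CT})
with
\begin{equation}
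Q_A^2=C\,T_{\rm max}
\label{eq:QA}
\end{equation}
for any impact parameter profile. In particular, one needs neither a model of
nuclear shadowing nor the small-$x_\Pomeron$ limit.

Our main result is that, in this framework, for $a=q,\bar q,g$ and at any dijet
scattering angle,
\begin{equation}
d\sigma_{ag}\ \ge\ \zeta\;d\sigma^{\rm fact}_{ag}[f^S]\,,\qquad
\zeta=\frac{9}{16}\,,
\label{eq:main}
\end{equation}
where
\begin{equation}
f^S_{a/\gamma}(x,\mu^2)=\sum_{i=q,\bar q}\frac{3\aem e_i^2}{2\pi}
\int_{k_0^2}^{\mu^2}\frac{dk^2}{k^2}\,e^{-\xi/k^2}
\big[E_{ai}(\mu^2,k^2)\otimes p\big](x)\,.
\label{eq:fS}
\end{equation}
Here $\xi=4e^{-2\gamma_E}Q_A^2$, and $E_{ai}$ is the leading order (LO) DGLAP
evolution operator. Equation~(\ref{eq:fS}) has the form used in~\cite{KKMR}. For
jets with the rapidity difference $|\Delta\eta|\le1$, one can take $\zeta=0.72$.
The channels $b=g$ are the ones that dominate at the EIC~\cite{GK23}. The rest
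of this section derives Eq.~(\ref{eq:main}).

\subsection{The largest possible destructive interference}

Let $K={\cal M}^\dagger{\cal M}$ be the hard cross section regarded as a matrix
in the colors of the two incoming partons. It is non-negative and commutes with
global color rotations. Its normalized trace,
$\langle K\rangle={\rm tr}\,K/{\rm tr}\,1$, is the usual $d\hat\sigma$. Spin
correlations drop out by parity, because the photon-side parton is unpolarized
and all azimuthal angles are integrated over. The rate is therefore proportional
to $\langle\Phi|K|\Phi\rangle$.

Any invariant color matrix $B$ of the two active partons satisfies
\begin{equation}
\Pi B\,\Pi=\langle B\rangle\,\Pi\,.
\label{eq:schur}
\end{equation}
Indeed, $\Pi$ is unchanged by color rotations of the photon side alone, so $B$
can be averaged over them. This replaces $B$ by its normalized partial trace
over the photon-side parton. The result is an invariant matrix in the
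irreducible color space of parton $b$, and by Schur's lemma it equals
$\langle B\rangle$.

For positive definite $K$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|\Phi_1\|^4=|\langle\Phi_1|\Phi\rangle|^2\le
\langle\Phi|K|\Phi\rangle\,\langle\Phi_1|K^{-1}|\Phi_1\rangle\,.
\end{equation}
Using Eq.~(\ref{eq:schur}) with $B=K^{-1}$, we obtain
\begin{equation}
\langle\Phi|K|\Phi\rangle\ \ge\ \zeta(K)\,\langle K\rangle\,\|\Phi_1\|^2\,,
\qquad \zeta(K)=\frac{1}{\langle K\rangle\langle K^{-1}\rangle}\,.
\label{eq:harm}
\end{equation}
Thus, color exchange can at worst replace the arithmetic mean of the hard cross
section over color channels by its harmonic mean. This is optimal when only
$\Phi_1$ is known. By Eq.~(\ref{eq:schur}), the vector
$\Phi=K^{-1}\Phi_1/\langle K^{-1}\rangle$ has the singlet part $\Phi_1$ and
turns Eq.~(\ref{eq:harm}) into an equality.

\subsection{Quarks in the photon}

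The $qg$ color space is $3\oplus\bar6\oplus15$, see~\cite{NSZZ} for the use of
this basis in nuclear dijet production. Tree-level four-parton amplitudes
with gluons factorize into a helicity part and a color part~\cite{Zhu}. For
$qg\to qg$, with the incoming and outgoing gluon colors $\alpha$ and $\beta$,
\begin{equation}
{\cal M}\propto \hat u\,t^\beta t^\alpha+\hat s\,t^\alpha t^\beta\,.
\end{equation}
On $(3,\bar6,15)$, the operator $t^\beta t^\alpha$ has the eigenvalues
$(\frac43,0,0)$. The commutator $[t^\alpha,t^\beta]$ is the product of color
charges $\lambda_{qg}={\bf T}_q\cdot{\bf T}_g$, whose eigenvalues are
$(-\frac32,-\frac12,\frac12)$. Hence, $t^\alpha t^\beta$ has the eigenvalues
$(-\frac16,-\frac12,\frac12)$, and
\begin{equation}
K\propto(\kappa,1,1)\,,\qquad \kappa=\frac{(1+8v)^2}{9}\,,\qquad
v=-\frac{\hat u}{\hat s}\,.
\end{equation}
The triplet contains 3 of the 24 color states, so that
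\begin{equation}
\zeta(K)=\frac{64}{(7+\kappa)(7+1/\kappa)}
=\frac{64}{50+7(\kappa+1/\kappa)}\,.
\label{eq:zeta}
\end{equation}
Since $0<v<1$, one has $1/9<\kappa<9$ and $\zeta(K)>9/16$. For
$|\Delta\eta|\le1$, the relation $v=1/(1+e^{\pm\Delta\eta})$ gives
$1<\kappa<5.22$ and $\zeta(K)>0.72$. The same holds for antiquarks by charge
conjugation.

Next we include the evolution from $k$ to $\mu$. In the LL approximation, it is
a sum over sequences of splittings on the two sides, with non-negative weights
that do not depend on color. In color space, each splitting is an isometry that
conserves the total color of its own side. It therefore maps the singlet part of
$\Phi$ to the singlet part of the new amplitude and preserves its norm. Coulomb
phases between the active partons have no effect: they are functions of the
total Casimir operator of these partons and commute with their invariant density
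matrix. Consequently, Eq.~(\ref{eq:harm}) holds with the original $\|\Phi_1\|^2$
for every sequence that ends in $qg$ or $\bar qg$ scattering.

\subsection{Gluons in the photon}

For $gg\to gg$, one has ${\cal M}\propto\lambda_{gg}(1/\hat t+P/\hat u)$, where
$P$ exchanges the two colors. On $(1,8_s,8_a,10\oplus\overline{10},27)$, the
operator $\lambda_{gg}={\bf T}_g\cdot{\bf T}_g$ has the eigenvalues
$(-3,-\frac32,-\frac32,0,1)$. With $c=\cos\hat\theta$, the eigenvalues of $K$
are then proportional to $(9,\frac94,\frac94c^2,0,1)$. In terms of the
projectors $P_1$ and $P_{8_a}$,
\begin{equation}
K\propto\tfrac34(1+P)-\tfrac12\lambda_{gg}+6P_1+\tfrac14(9c^2-3)P_{8_a}\,.
\label{eq:Kgg}
\end{equation}
This matrix vanishes on the decuplets, so Eq.~(\ref{eq:harm}) cannot be used
directly.

However, every gluon in the point-like photon descends from a quark or an
antiquark. We include the last such splitting,
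$V|i\rangle=C_F^{-1/2}\,t^\alpha_{ji}|j,\alpha\rangle$ with $C_F=4/3$, in the
hard matrix. Contracting the color indices, we find
\begin{equation}
\begin{array}{l|l|l}
B&V^\dagger BV&\mbox{eigenvalues on }(3,\bar6,15)\\ \hline
P&t^\alpha t^\beta/C_F&(-1/8,\,-3/8,\,3/8)\\
\lambda_{gg}&9\lambda_{qg}/8&(-27/16,\,-9/16,\,9/16)\\
P_1&t^\beta t^\alpha/(8C_F)&(1/8,\,0,\,0)\\
P_{8_a}&\lambda_{qg}^2/4&(9/16,\,1/16,\,1/16)
\end{array}
\end{equation}
Substitution in Eq.~(\ref{eq:Kgg}) gives
\begin{equation}
K'=V^\dagger KV\propto\tfrac{9}{64}\,(13+9c^2,\ 5+c^2,\ 5+c^2)\,.
\end{equation}
As a check, $K$ and $K'$ have the same normalized trace, $(54+18c^2)/64$. The
matrix $K'$ is positive definite and has the form $(\kappa,1,1)$ with
$13/5\le\kappa\le11/3$.

Each subsequent $g\to gg$ splitting on the photon side replaces $K$ by
$T_g^\alpha KT_g^\alpha/3$. Decompose $K$ into irreducible operators acting on
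that gluon. The splitting leaves the singlet operator unchanged and multiplies
the octet operators by $1/2$. The other components are annihilated by
$V^\dagger\cdots V$, because $3\otimes\bar3=1\oplus8$. After $n$ such
splittings, $K'$ is therefore replaced by
$\langle K\rangle+2^{-n}(K'-\langle K\rangle)$. Thus $1\le\kappa\le11/3$ in all
cases, and Eq.~(\ref{eq:zeta}) gives a factor of at least $33/40$.

The process $gg\to q\bar q$ adds a non-negative term to $d\sigma_{gg}$. In the
factorized cross section, its ratio to $gg\to gg$ for $n_f$ flavors
is~\cite{CKR}
\begin{equation}
\frac{n_f\,(1-c^4)(7+9c^2)}{27\,(3+c^2)^3}\le\frac{n_f}{100}\,,
\end{equation}
because $(7+9c^2)/(3+c^2)^3$ has its maximum $27/100$ at $c^2=1/3$. For
$n_f\le5$, the whole $gg$ channel thus obeys the bound with the factor
$(33/40)/1.05=11/14>0.72$.

We have shown that each sequence of splittings contributes at least its weight
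times $\zeta\,d\hat\sigma\,\|\Phi_1\|^2$. We now insert Eq.~(\ref{eq:CT}) and
sum over the sequences. The weights build up $E_{ai}$ on the photon side and
evolve the diffractive PDFs from $k^2$ to $\mu^2$ on the nuclear side.
Integration with the measure~(\ref{eq:dn}) gives Eq.~(\ref{eq:main}).

\section{Survival of the resolved photon in $eA$ scattering at EIC}
\label{sec:eic}

Define the survival factor as
$R_a=d\sigma_{ag}/d\sigma^{\rm fact}_{ag}[f]$ at fixed parton kinematics. The
unknown nuclear diffractive PDF cancels in Eq.~(\ref{eq:main}), which becomes
\begin{equation}
R_a\ \ge\ \zeta\,
\frac{f^S_{a/\gamma}(x_\gamma,\mu^2)}{f_{a/\gamma}(x_\gamma,\mu^2)}\,.
\label{eq:Ra}
\end{equation}
We evaluate this for quarks, which dominate the resolved contribution for
$x_\gamma$ above about 0.2~\cite{KKMR}. We bound the numerator analytically and
take the denominator from data.

\subsection{A pointwise bound on the evolution}

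Dropping the sequences in which the active parton is at some stage a gluon can
only decrease $f^S_{q/\gamma}$. What remains is the non-singlet evolution
$E(\tau)$, generated by ${\cal P}(z)=[(1+z^2)/(1-z)]_+$ in the variable
$\tau=(C_F/2\pi)\int_{k^2}^{\mu^2}\alpha_s\,d\ln k'^2$. We show that the
familiar large-$x$ solution~\cite{GLD},
\begin{equation}
G(x,\tau)=\frac{e^{(3/2-2\gamma_E)\tau}}{\Gamma(1+2\tau)}\,(1-x)^{2\tau}\,,
\end{equation}
provides a lower bound at all $x$:
\begin{equation}
[E(\tau)\otimes p](x)\ge p_*(x)\,G(x,\tau)\,,\qquad
p_*(x)=\min_{x\le x'\le1}p(x')\,.
\label{eq:evol}
\end{equation}

For $\nu\ge0$, the substitution $z=x+(1-x)w$ gives
\begin{align}
\frac{{\cal P}\otimes(1-x)^\nu}{(1-x)^\nu}={}&
\int_0^1dw\,\frac{1+z^2}{1-w}\left(\frac{w^\nu}{z^{1+\nu}}-1\right)\nonumber\\
&+2\ln(1-x)+x+\frac{x^2}{2}\,.
\end{align}
Since $(1+z^2)/z^{1+\nu}\ge2$, the integrand is at least
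$2(w^\nu-1)/(1-w)+(1-x)(1+z)$. These two terms integrate to
$-2\psi(1+\nu)-2\gamma_E$ and $3/2-x-x^2/2$, respectively. Setting $\nu=2\tau$,
we find
\begin{equation}
{\cal P}\otimes G\ge
\left[2\ln(1-x)+\tfrac32-2\gamma_E-2\psi(1+2\tau)\right]G=\partial_\tau G\,.
\end{equation}
Because $G(x,0)=1$ and LO evolution preserves positivity,
\begin{equation}
E(\tau)\otimes1-G=\int_0^\tau d\tau'\,E(\tau-\tau')\otimes
\left({\cal P}\otimes G-\partial_{\tau'}G\right)\ge0\,.
\end{equation}
The evolved function at $x$ depends on the input only at $x'\ge x$, where
$p(x')\ge p_*(x)$. This proves Eq.~(\ref{eq:evol}). In addition,
$\psi'(1+\nu)\le\pi^2/6$ implies
\begin{equation}
\ln G(x,\tau)\ge\left[\tfrac32+2\ln(1-x)\right]\tau-\frac{\pi^2}{3}\tau^2\,.
\label{eq:lnG}
\end{equation}

Let $G_*(x)$ be the minimum of $G$ over $k_0\le k\le\mu$. Equations
(\ref{eq:fS}) and (\ref{eq:evol}) then give
\begin{align}
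f^S_{q/\gamma}(x,\mu^2)&\ge\frac{3\aem e_q^2}{2\pi}\,p_*(x)\,G_*(x)\,L\,,
\nonumber\\
L&={\rm E}_1(\xi/\mu^2)-{\rm E}_1(\xi/k_0^2)\,,
\label{eq:L}
\end{align}
where ${\rm E}_1$ is the exponential integral. Since $-dL/d\ln\xi<1$ and $\xi$
grows like $A^{1/3}$, the bound falls only logarithmically with $A$ as long as
$\xi\ll\mu^2$.

\subsection{Results for gold}

We take $\mu=5$ GeV, the cut on the leading jet in~\cite{GK23}, four flavors,
and $k_0=\max(1.5\ {\rm GeV},Q_A)$, so that the evolution starts at or above the
charm threshold. Equation~(\ref{eq:CT}) is then needed only for $r<0.15$ fm. The
LO coupling with $\Lambda=0.2$ GeV gives
$\tau\le\frac{8}{25}\ln(\ln625/\ln56.25)<0.15$. By Eq.~(\ref{eq:lnG}),
$G_*>0.94$ for $x\le0.5$ and $G_*>0.88$ for $x\le0.6$.

At LO, the photon structure function is
$F_2^\gamma=2x\sum_qe_q^2f_{q/\gamma}$. For $0.1<x<0.6$, OPAL
finds~\cite{OPAL}
\begin{equation}
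\frac{F_2^\gamma}{\aem}=\left(0.08\pm0.02^{+0.05}_{-0.03}\right)
+(0.13\pm0.01\pm0.01)\ln\frac{\mu^2}{{\rm GeV}^2}\,,
\end{equation}
whose central value is 0.50 at $\mu=5$ GeV. We form the same combination from
Eq.~(\ref{eq:L}), using $\sum_qe_q^4=34/81$,
$\int_{0.1}^{0.5}xp_*\,dx=0.06$ and $\int_{0.5}^{0.6}xp_*\,dx>0.0278$. Its mean
over $0.1<x<0.6$, in units of $\aem$, is at least
\begin{equation}
\frac3\pi\cdot\frac{34}{81}\cdot
\frac{0.94\times0.06+0.88\times0.0278}{0.5}\,L>0.0648\,L\,.
\end{equation}
Let $\bar R$ be the average of $R_q$ over this interval and over flavors with
the weight $e_q^2xf_{q/\gamma}$. A constant suppression factor would give
$\bar R=R_{\rm res}$. Equation~(\ref{eq:Ra}) instead requires
\begin{equation}
\bar R\ \ge\ 0.129\,\zeta\,L\,.
\label{eq:Rbar}
\end{equation}

It remains to fix $Q_A$ from Eq.~(\ref{eq:QA}). The pairs have squared masses
above $4k_0^2\ge9$ GeV$^2$, so at $\sqrt s=92$ GeV they probe gluon momentum
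fractions $x_g>10^{-3}$. The dipole fit of~\cite{GBW} that includes charm
satisfies $\sigma(r)\le\frac14\sigma_0r^2(x_0/x_g)^{0.277}$ GeV$^2$, with
$\sigma_0=29.1$ mb and $x_0=4.1\times10^{-5}$. This gives $C<7.8$. A typical
thickness of 2 fm$^{-2}$ then corresponds to $Q_A^2\approx0.6$ GeV$^2$.

For the bound, we choose a more absorptive set of values. We take $C=10$ and let
every pair cross the center of the gold nucleus, where $T=2.2$ fm$^{-2}$. We add
1.0 fm$^{-2}$ for a head-on passage through the struck nucleon, using the
Gaussian profile of~\cite{KMW}. The result is $Q_A^2=1.25$ GeV$^2$.

\begin{table}[htb]
\centering
\caption{Lower bounds~(\ref{eq:Rbar}) on the mean quark survival factor at
$\mu=5$ GeV for the central OPAL value of $F_2^\gamma$. All entries are rounded
down.}
\label{tab:R}
\begin{tabular}{l|ccccc}
\hline
$Q_A^2$ [GeV$^2$]&0.6&{\bf 1.25}&2.5&5&8\\ \hline
$L$&2.12&{\bf 1.87}&1.47&0.89&0.55\\
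$\bar R$, any $\Delta\eta$&0.15&{\bf 0.13}&0.10&0.06&0.04\\
$\bar R$, $|\Delta\eta|\le1$&0.19&{\bf 0.17}&0.13&0.08&0.05\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:R} shows that $\bar R>0.13$ for gold, and $\bar R>0.17$ for
$|\Delta\eta|\le1$. The dependence on $Q_A$ is weak. The value 0.04 becomes
allowed only for $Q_A^2\approx8$ GeV$^2$, more than six times our absorptive
choice. Raising $F_2^\gamma$ by its errors added in quadrature lowers the bounds
by about 12\%.

These numbers have LL accuracy. Since $L\approx2$, non-logarithmic and power
corrections can be sizable, and they are not included. The same applies to
hadronization, which makes $x_\gamma^{\rm obs}$ differ from $x_\gamma$.

\section{Scale-independent factorization breaking at NLO}
\label{sec:nlo}

At NLO, the dependence on the photon factorization scale cancels between the
direct and resolved contributions. A constant $R_{\rm res}\ne1$ spoils this
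cancellation. Klasen and Kramer~\cite{KK05} restored it by also suppressing the
collinear logarithm in the direct term. That logarithm, however, comes from
small pairs, which are weakly absorbed. We therefore keep the direct term intact
and change the photon PDFs.

In this section we use the eikonal approximation, $\Phi_\perp=0$ and
$\|\Phi_1\|^2=S^2(r)f^{D(3)}_{b/A}$, so the outcome is a model prediction and
not a bound. We write
\begin{equation}
S^2(r)=R_h+(1-R_h)\,h(r)\,,
\end{equation}
where $R_h\approx0.04$ is the survival factor of hadron-size states. We take
$1-h=O(r^2)$ at small $r$, and let $h$ fall at least like a power at large $r$.
The cross section is linear in $S^2$, so the photon PDFs in Eq.~(\ref{eq:fact})
are replaced by
\begin{equation}
\tilde f_{a/\gamma}=R_h\,f_{a/\gamma}+(1-R_h)\,f^A_{a/\gamma}\,,
\label{eq:tilde}
\end{equation}
where $f^A_{a/\gamma}$ are the PDFs weighted with $h(r)$. The resolved-only
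scenario of~\cite{GK23,GK20} keeps just the first term.

To find $f^A_{a/\gamma}$, we give the quark a mass $m$. At order $\aem$, its
$\overline{\rm MS}$ distribution is
$(3\aem e_q^2/2\pi)\,p(x)\ln(\mu^2/m^2)$~\cite{CT}. We subtract the absorbed
pairs using the photon wave function~\cite{NZ},
\begin{align}
f^A_{q/\gamma}={}&\frac{3\aem e_q^2}{2\pi}\bigg\{p(x)\ln\frac{\mu^2}{m^2}
\nonumber\\
&-m^2\!\int_0^\infty\! dr^2\left[p(x)K_1^2(mr)+K_0^2(mr)\right][1-h(r)]\bigg\}\,,
\label{eq:massive}
\end{align}
where $K_{0,1}$ are modified Bessel functions. The subtracted integral converges
at $r\to0$, so absorption does not change the photon-to-quark counterterm. We
define $r_A$ and $\mu_A$ by
\begin{equation}
\int_0^\infty\frac{dr^2}{r^2}\left[h(r)-\theta(r_A-r)\right]=0\,,\qquad
\mu_A=\frac{2e^{-\gamma_E}}{r_A}\,.
\label{eq:muA}
\end{equation}
For $h=e^{-Q_A^2r^2}$, this gives $\mu_A^2=4e^{-\gamma_E}Q_A^2$.

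As $m\to0$, the $K_0^2$ term in Eq.~(\ref{eq:massive}) tends to
$\int_0^\infty2uK_0^2(u)\,du=1$. In the $K_1^2$ term, Eq.~(\ref{eq:muA}) allows
us to replace $1-h$ by $\theta(r-r_A)$ in this limit. With $u=mr_A$, the
remaining integral is
$u^2[K_0(u)K_2(u)-K_1^2(u)]\to\ln(\mu_A^2/m^2)-1$. The mass cancels, and for
light quarks
\begin{equation}
f^A_{q/\gamma}(x,\mu^2)=\frac{3\aem e_q^2}{2\pi}
\left[p(x)\ln\frac{\mu^2}{\mu_A^2}-2x(1-x)\right],\qquad f^A_{g/\gamma}=0\,,
\label{eq:bc}
\end{equation}
up to terms of order $\aem\alpha_s$ and power corrections in $1/\mu_A$. For
charm, one keeps $m=m_c$ in Eq.~(\ref{eq:massive}).

Photon PDFs are of order $\aem/\alpha_s$ at LO. Equation~(\ref{eq:bc}) at
$\mu=\mu_A$ is therefore the complete boundary condition for NLO evolution, and
it needs no hadronic input. Both $f_{a/\gamma}$ and $f^A_{a/\gamma}$ obey the
standard inhomogeneous DGLAP equations. So does $\tilde f_{a/\gamma}$, because
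the weights in Eq.~(\ref{eq:tilde}) add up to one. The scale dependence then
cancels against the unsuppressed direct term exactly as in inclusive
photoproduction. An existing NLO program needs only the new set of photon PDFs.

For a rough estimate, we take $Q_A^2=0.6$ GeV$^2$, keep only the logarithms and
neglect QCD evolution. Then $\ln(\mu^2/\mu_A^2)\approx2.9$ for light quarks,
$L\approx2.1$ for charm, and the mean of $xp(x)$ over $0.1<x<0.6$ is 0.193.
This gives
\begin{equation}
\bar R\approx0.04+\frac{0.96}{0.50}\cdot\frac3\pi\cdot0.193
\left(\frac29\cdot2.9+\frac{16}{81}\cdot2.1\right)\approx0.4\,.
\end{equation}
This is ten times $R_{\rm res}$ and close to $R_{\rm glob}$.

\section{Conclusions}

In the LL approximation, color exchange with the photon remnant cannot lower the
resolved-photon cross section on a diffractive gluon below $9/16$ of its
color-singlet part. This holds for any nucleus, any diffractive PDFs and any
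dijet angle. Together with the color transparency assumption~(\ref{eq:CT}) and
the measured $F_2^\gamma$, it gives a mean quark survival factor above 0.13 for
gold at the EIC. Within this framework, the constant $R_{\rm res}=0.04$ is
therefore excluded. We have not extended the bound to NLO or to diffractive
quarks.

The factor of 12.5 that separated the two scenarios of factorization breaking
shrinks to less than 4 in the quark-gluon channel, and the eikonal estimate
suggests that it nearly disappears. In that case the rate at
$x_\gamma^{\rm obs}<0.5$ alone will not distinguish them, and one should measure
its ratio to the direct-photon peak. Equations~(\ref{eq:tilde}) and
(\ref{eq:bc}) provide the input for a scale-independent NLO calculation of this
ratio.

\end{document}
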